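\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\bs}{\backslash}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Short proofs for the Garside structures of Haettel and Huang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haettel and Huang found a criterion for a product $G\times\Z$ to be a Garside group, and applied it to Artin groups assembled from pieces of cyclic type and of spherical type. We give short proofs of both theorems, under the original hypotheses. The criterion comes from the trivial extension of a ring by its dual. The application comes from a single rule on directed paths in the Dynkin diagram, which we derive from the exchange condition with no case analysis.
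\end{abstract}

\maketitle

\section{Introduction}

Garside \cite{Gar69} solved the conjugacy problem for braids by studying divisibility among positive braids. Dehornoy and Paris \cite{DP99,Deh02} turned his method into the definition of a \emph{Garside group}. These groups are torsion-free and biautomatic, but a nontrivial one always has infinite center, which excludes many groups of interest. Haettel and Huang \cite{HH25} discovered that this obstruction can often be removed by multiplying the group by $\Z$. Their article has two main results, a general criterion and a theorem on Artin groups. We prove both of them here. All Garside structures below are of finite type.

\subsection{The criterion}
The input is a finite set $U$ with a positive partial multiplication. It carries a prefix order $\leq_L$ and a suffix order $\leq_R$, and it presents a group $G_U$; see Definition~\ref{def:partial}.

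\begin{mthm}[{=Theorem~\ref{thm:criterion}; \cite[Theorem~3.9]{HH25}}]\label{thm:A}
Suppose that a finite set $U$ with a positive partial multiplication satisfies the following, for all $a,b,u,v\in U$.
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item Both $\leq_L$ and $\leq_R$ make $U$ a meet-semilattice.
\item If $a\cdot u$ and $a\cdot v$ are defined and $u,v$ have a $\leq_L$-join $w$, then $a\cdot w$ is defined.
\item If $u\cdot a$ and $v\cdot a$ are defined and $u,v$ have a $\leq_R$-join $w$, then $w\cdot a$ is defined.
\item If $a\cdot u$, $a\cdot v$, $b\cdot u$ and $b\cdot v$ are defined, then $a,b$ have a $\leq_R$-join or $u,v$ have a $\leq_L$-join.
\end{enumerate}
Then $G_U\times\Z$ has a Garside structure whose Garside element is $(e,1)$.
\end{mthm}

\subsection{Applications to Artin groups}
Let $\Gamma$ be a \emph{Coxeter presentation graph}, that is, a finite simple graph whose edges $\{s,t\}$ carry integer labels $m_{st}\geq2$. Call its vertex set $S$. The Artin group $A_\Gamma$ has generating set $S$ and, for each edge, the relation $sts\cdots=tst\cdots$ with $m_{st}$ letters on each side. Imposing $s^2=1$ for all $s\in S$ gives the Coxeter group $W$.

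We identify a subset $T\subset S$ with the subgraph that it induces. It is \emph{spherical} if the subgroup $W_T=\langle T\rangle$ of $W$ is finite. An edge is \emph{large} if its label is at least $3$. A subset $C$ is \emph{of cyclic type} if it is complete, its large edges form a single cycle through all its vertices, and its proper subsets are spherical. Let $C^\perp$ be the set of vertices outside $C$ that are joined to each vertex of $C$ by an edge labeled $2$.

\begin{mthm}[{=Theorem~\ref{thm:main}; \cite[Theorem~6.3]{HH25}}]\label{thm:B}
Suppose that $\Gamma$, together with some orientation of its large edges, satisfies the following.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Each complete subset is either spherical, or of the form $C\cup T$ with $C$ of cyclic type and $T\subset C^\perp$ spherical (possibly empty).
\item If $C$ is of cyclic type, then $C^\perp$ is spherical.
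\item If $C$ is of cyclic type, then its large edges form a directed cycle.
\item If a $4$-cycle of $\Gamma$ has opposite vertices $t,t'$ such that each of its large edges points to $t$ or to $t'$, then it has a diagonal in $\Gamma$.
\end{enumerate}
Then $A_\Gamma\times\Z$ has a Garside structure.
\end{mthm}

When $\Gamma$ itself is of cyclic type, either cyclic orientation satisfies (H1)--(H4). So Theorem~\ref{thm:B} includes the Garside structure for cyclic type Artin groups \cite[Proposition~5.6]{HH25}. We will not need to treat that case first.

The Garside structures that we obtain are those of Haettel and Huang. The sets $E$ and $U$ used below are theirs, as is the plan of checking the criterion by looking at supports. Their proofs are the only earlier ones that we know, and ours compare with them as follows.
\begin{enumerate}
\item In \cite{HH25}, the set $E$ is built as a labeled poset, and its axioms are checked case by case. We observe that $E$ is a multiplicative basis of a trivial extension ring. Associativity is then automatic, and cancellation and balance come from one cyclic symmetry. The lattice property is checked on meets, using the hypotheses in the same way as their argument with bowties.
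\item The core of their proof of Theorem~\ref{thm:B} is \cite[Lemma~5.4]{HH25}. It relies on the list of linear spherical diagrams, on intersections of parabolic subgroups, and on separate computations in type $F_4$. We use instead the following \emph{path rule} (Proposition~\ref{pro:path}): \emph{if $u\cdot v$ is defined, then each directed path in $\supp(u)\cup\supp(v)$ starts in $\supp(u)$ or ends in $\supp(v)$.} It holds for all diagrams and orientations, and it contains \cite[Lemma~5.4, Corollary~5.5 and Lemma~6.2]{HH25} as special cases.
\item The path rule applies to arbitrary elements of $U$. This removes the reduction to reflections, with its double inductions \cite[Proposition~4.2]{HH25}. What is left is two lemmas about graphs.
\item We identify $G_U$ with $A_\Gamma$ by comparing presentations, without using the homotopy type of the dual Salvetti complex.
\end{enumerate}

Two further ingredients come from earlier work, and we prove both in full. Proposition~\ref{pro:germ} is the standard recognition theorem for Garside germs, see \cite[Proposition~2.4]{Dig12}; our proof uses Dehornoy's calculus of complements \cite{Deh02}. The path rule rests on Lemma~\ref{lem:subword}, a fact about Bruhat order that Biane and Josuat-Verg\`es state and leave to the reader in \cite[Section~3.5]{BJV19}. The sign argument in our proof of it is close to \cite[Section~3.3]{BJV19}. The one deep result that we quote is Bessis's theorem on spherical Artin groups, on which \cite{HH25} also relies.

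\subsection{Structure of the article}
Section~\ref{sec:background} contains the background. Theorem~\ref{thm:A} is proved in Section~\ref{sec:product}. In Section~\ref{sec:artin} we study the set $U$ attached to an arbitrary oriented graph $\Gamma$, and prove the path rule. Hypotheses (H1)--(H4) enter only in Section~\ref{sec:combination}, where Theorem~\ref{thm:B} is proved.

\section{Background}\label{sec:background}

\subsection{Coxeter groups}
We use the following textbook facts \cite{Hum90,BB05}. The letters of a \emph{subword} need not be consecutive, and $r_\beta$ denotes the reflection associated with a root $\beta$.
\begin{enumerate}[label=(C\arabic*)]
\item Each word in $S$ has a reduced subword representing the same element of $W$. Two reduced words for $w$ differ by braid moves. In particular they use the same set of letters $\supp(w)$, and $w\in W_T$ if and only if $\supp(w)\subset T$.
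\item (Strong exchange, \cite[Sections~5.7 and~5.8]{Hum90}.) If $\beta$ is a positive root and $w\beta$ is negative, then from any word for $w$, reduced or not, one can delete a letter to get a word for $wr_\beta$.
\item A spherical subset is complete, and its large edges form a forest.
\end{enumerate}

\subsection{Partial multiplications and Garside groups}

\begin{defi}\label{def:garside}
Let $E$ be a finite generating set of a group $G$, let $G^+$ be the submonoid generated by $E$, and let $\Delta\in G^+$. We call $(G,E,\Delta)$ a \emph{Garside structure}, with \emph{Garside element} $\Delta$, if:
\begin{itemize}
\item for each $g\in G^+$, the expressions of $g$ as a product of nontrivial elements of $E$ have bounded length;
\item left and right divisibility are lattice orders on $G^+$;
\item $E$ is the set of left divisors of $\Delta$ in $G^+$, and also its set of right divisors.
\end{itemize}
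\end{defi}

\begin{defi}\label{def:partial}
Consider a partially defined product on a set $U$. Adjoin an absorbing element $0$, and give the value $0$ to all undefined products. The product is a \emph{positive partial multiplication} if:
\begin{itemize}
\item $U\sqcup\{0\}$ is a monoid, with identity $e\in U$;
\item (positivity) $u\cdot v=e$ implies $u=v=e$;
\item (cancellation) in an equality $u\cdot v=w$ in $U$, any two of $u,v,w$ determine the third.
\end{itemize}
When $u\cdot v=w$ in $U$, we write $u\leq_Lw$ and $v\leq_Rw$. The group $G_U$ has generating set $U$, and one relation $uv=w$ for each such equality.
\end{defi}

These are restatements of \cite[Definitions~2.5 and~3.1]{HH25}. The relations $\leq_L$ and $\leq_R$ are partial orders: associativity gives transitivity, while cancellation and positivity give antisymmetry. Recall that in a finite meet-semilattice, two elements with a common upper bound have a join.

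\begin{pro}\label{pro:germ}
Let $E$ be a finite set with a positive partial multiplication. If $(E,\leq_L)$ and $(E,\leq_R)$ are lattices with the same maximum $\Delta$, then $E$ embeds in $G_E$ and $(G_E,E,\Delta)$ is a Garside structure.
\end{pro}

\begin{proof}
Let $M$ be the monoid generated by $E$, subject to $e=1$ and to $xy=z$ whenever $x\cdot y=z$. Evaluation is a homomorphism $M\to E\sqcup\{0\}$, and a word with nonzero value equals that value in $M$. So $E$ embeds in $M$ and is closed under taking left and right divisors. Hence $E$ is the set of divisors of $\Delta$ on either side, and $mn=1$ in $M$ implies $m=n=1$.

For $x,y\in E$, let $x\vee y$ be the $\leq_L$-join, and define $x\bs y\in E$ by $x\cdot(x\bs y)=x\vee y$. Thus $e\bs x=x$ and $x\bs e=x\bs x=e$. The map $t\mapsto y\cdot t$ is an order isomorphism from $[e,y\bs\Delta]$ onto $[y,\Delta]$, so it preserves joins. If $y\cdot z$ is defined, we get
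\[
x\vee(y\cdot z)=(x\vee y)\vee(y\cdot z)=y\cdot\big((y\bs x)\vee z\big).
\]
Expanding the last join in its two ways and cancelling gives
\begin{equation}\label{eq:complement}
(y\cdot z)\bs x=z\bs(y\bs x),\qquad x\bs(y\cdot z)=(x\bs y)\cdot\big((y\bs x)\bs z\big).
\end{equation}
For a word $m$ in $E$, define an element $m\bs x\in E$, and a word $x\bs m$ of the same length as $m$, letter by letter using the rules
\[
(mn)\bs x=n\bs(m\bs x),\qquad x\bs(mn)=(x\bs m)\big((m\bs x)\bs n\big),
\]
with $m\bs x=x$ if $m$ is empty. By \eqref{eq:complement} and the formulas for $e$, both $m\bs x\in E$ and $x\bs m\in M$ depend only on the class of $m$ in $M$. Induction on the length of $m$ gives, in $M$,
\begin{equation}\label{eq:three}
x\bs(xm)=m,\qquad (xm)\bs x=e,\qquad x(x\bs m)=m(m\bs x).
\end{equation}

By the first identity, $M$ is left cancellative. The same identity shows that the right divisors of a product of $k$ letters are again products of $k$ letters, so there are finitely many of them. By the other two identities, $m\in xM$ if and only if $m\bs x=e$. Hence $mn\in xM$ if and only if $n\in(m\bs x)M$, that is, $xM\cap mM=m(m\bs x)M=x(x\bs m)M$. It follows that
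\[
xnM\cap mM=x\big(nM\cap(x\bs m)M\big).
\]
By induction on the length of $n$, each intersection $nM\cap mM$ is therefore of the form $pM$. In other words, left divisibility has joins.

The same arguments apply with left and right exchanged. Thus $M$ is cancellative and has no nontrivial units, so divisibility on either side is a partial order. It has joins, and it has meets, obtained by joining the finitely many common divisors. The suffixes of an expression of $m$ in nontrivial letters are distinct right divisors of $m$, which bounds the length of the expression. Finally, by Ore's theorem, a cancellative monoid in which any two elements have a common right multiple embeds in its enveloping group. Here that group is $G_E$.
\end{proof}

\subsection{Dual Garside structures}\label{subsec:dual}
For $w\in W$, let $|w|$ be the least number of reflections with product $w$. Write $u\leq w$ if $|u|+|u^{-1}w|=|w|$, or equivalently $|wu^{-1}|+|u|=|w|$. This partial order is invariant under conjugation and inversion.

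Let $P\subset W$ be nonempty and downward closed for $\leq$. For $u,v\in P$, put
\begin{equation}\label{eq:product}
u\cdot v=uv\quad\text{if } uv\in P \text{ and } |uv|=|u|+|v|.
\end{equation}
Each of $(u\cdot v)\cdot w$ and $u\cdot(v\cdot w)$ is defined exactly when $uvw\in P$ and $|uvw|=|u|+|v|+|w|$. So \eqref{eq:product} is a positive partial multiplication. Both $\leq_L$ and $\leq_R$ coincide with $\leq$.

A \emph{Coxeter element} of $W_T$ is a product of the elements of $T$, each taken once. We quote the following results.
\begin{enumerate}[label=(D\arabic*)]
\item \cite[Theorem~1.4]{BDSW14} An element of $W_T$ has the same shortest reflection factorizations in $W$ as in $W_T$. Hence $|\cdot|$ and $\leq$ may be computed in $W_T$, and $u\leq w$ implies $\supp(u)\subset\supp(w)$.
\item (Carter's lemma, \cite[Lemma~1.2.1]{Bes03}.) In a finite Coxeter group, $r_\alpha\leq x$ if and only if $\alpha$ is orthogonal to the fixed space of $x$.
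\item \cite[Lemma~1.3.3]{Bes03} If $T$ is spherical and $\delta$ is a Coxeter element of $W_T$, then $|\delta|=\#T$.
\end{enumerate}
Deleting a letter from $\delta$ multiplies it by a reflection and, by (D3), lowers its reflection length by one. So each subword of $\delta$ represents an element of the interval $[e,\delta]=\{w\mid w\leq\delta\}$.

\begin{thm}[{Bessis \cite[Theorem~2.2.5 and Fact~2.3.1]{Bes03}}]\label{thm:bessis}
Let $T$ be spherical and let $\delta$ be a Coxeter element of $W_T$. Then $[e,\delta]$ is a lattice, and the identity on $T$ extends to an isomorphism $A_T\to G_{[e,\delta]}$.
\end{thm}

\begin{rmk}
A uniform proof of the lattice property is in \cite{BW08}. Bessis states the isomorphism for a bipartite $\delta$. Every other Coxeter element is reached by moves $\delta\mapsto\delta'=s\delta s$, where $s$ is a first letter of $\delta$ \cite[Section~3.16]{Hum90}, and these moves preserve the statement. Indeed, conjugation by $s$ in $W_T$ induces an isomorphism $G_{[e,\delta]}\to G_{[e,\delta']}$. For $t\in T\sm\{s\}$ we have $t\cdot s=s\cdot(sts)$ in $[e,\delta']$. So this isomorphism sends each $t\in T$ to the element $s^{-1}ts$ of $G_{[e,\delta']}$, and it suffices to compose it with an inner automorphism.
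\end{rmk}

\section{Garside structure on $G\times\Z$}\label{sec:product}

Let $U$ be a finite set with a positive partial multiplication. Let $R$ be the ring with $\Z$-basis $U$, in which undefined products are zero. Its dual $R^*=\operatorname{Hom}_\Z(R,\Z)$ is an $R$-bimodule, by $(afb)(x)=f(bxa)$. The \emph{trivial extension} of $R$ is the associative ring $R\oplus R^*$ in which any two elements of $R^*$ have product zero.

Let $\bar U=\{\bar u\mid u\in U\}$ be the dual basis of $R^*$, and let $E=U\sqcup\bar U$. Put $\Delta=\bar e$ and $\bar{\bar u}=u$. By cancellation in $U$, a product of two elements of $E$ is zero or lies in $E$. The nonzero products come in triples, one for each equality $u\cdot v=w$ in $U$:
\begin{equation}\label{eq:triple}
u\cdot v=w,\qquad v\cdot\bar w=\bar u,\qquad \bar w\cdot u=\bar v.
\end{equation}
This list is invariant under a cyclic symmetry: for all $x,y,z\in E$,
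\begin{equation}\label{eq:cyclic}
x\cdot y=z\iff y\cdot\bar z=\bar x\iff\bar z\cdot x=\bar y.
\end{equation}

\begin{lem}\label{lem:double}
The product on $E$ is a positive partial multiplication, and $\Delta$ is the maximum for both orders. There is an isomorphism $G_E\to G_U\times\Z$ sending $\Delta$ to $(e,1)$.
\end{lem}

\begin{proof}
The set $E\sqcup\{0\}$ is a multiplicative submonoid of $R\oplus R^*$. Positivity follows from \eqref{eq:triple}, and cancellation from \eqref{eq:cyclic}. Applying \eqref{eq:cyclic} to $e\cdot x=x$ and to $x\cdot e=x$ gives $x\cdot\bar x=\bar x\cdot x=\Delta$. So $\Delta$ is the maximum for both orders, and it is central in $G_E$, since $x\Delta=x\bar xx=\Delta x$. The assignment $u\mapsto(u,0)$, $\bar u\mapsto(u^{-1},1)$ respects \eqref{eq:triple}, so it defines a homomorphism $G_E\to G_U\times\Z$. Its inverse is given by $(u,0)\mapsto u$ and $(e,1)\mapsto\Delta$.
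\end{proof}

\begin{lem}\label{lem:lattice}
If $U$ satisfies \textup{(U1)--(U4)}, then $(E,\leq_L)$ and $(E,\leq_R)$ are lattices.
\end{lem}

\begin{proof}
By \eqref{eq:cyclic}, we have
\[
x\leq_Lz\iff\bar z\leq_R\bar x\iff\bar z\cdot x\text{ is defined}.
\]
The two posets are thus anti-isomorphic. They are finite and bounded, so it is enough to find a $\leq_L$-meet of any $x,y\in E$. By \eqref{eq:triple}, the subset $U$ is downward closed in $E$, and the orders of $E$ restrict to those of $U$.

Suppose first that $x=\bar a$ and $y=\bar b$, where $a,b\in U$ have a $\leq_R$-join $c$ in $U$. Then $\bar c$ is a lower bound of $x,y$. If $\bar d\in\bar U$ is another one, then $a,b\leq_Rd$, so $\bar d\leq_L\bar c$. If $u\in U$ is another one, then $a\cdot u$ and $b\cdot u$ are defined, so $u\leq_L\bar c$ by (U3). Hence $\bar c$ is the meet.

Otherwise, by (U1), the set $L$ of lower bounds of $x,y$ is contained in $U$. Any $u,v\in L$ have a $\leq_L$-join $w$ in $U$: use (U1) if $x$ or $y$ lies in $U$, and (U4) if neither does. An upper bound of $u,v$ in $U$ lies above $w$ by definition, and one in $\bar U$ lies above $w$ by (U2). So $w\in L$. The finite set $L$ contains $e$ and is closed under joins, hence it has a maximum.
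\end{proof}

Lemmas~\ref{lem:double} and~\ref{lem:lattice} allow us to apply Proposition~\ref{pro:germ} to $E$, which proves the criterion.

\begin{thm}\label{thm:criterion}
If $U$ satisfies \textup{(U1)--(U4)}, then $(G_U\times\Z,E,(e,1))$ is a Garside structure.
\end{thm}

\section{Application to Artin groups}\label{sec:artin}

Let $\Gamma$ be any Coxeter presentation graph, with any orientation of its large edges. We call the oriented edges \emph{arrows}. A \emph{directed path} is a sequence $s_0\to s_1\to\dots\to s_k$ with $k\geq0$.

By (C3), a spherical set $T$ can be listed so that all its arrows point forward. Call such a list a \emph{compatible word}. Two compatible words differ by swaps of consecutive letters not joined by an arrow, and such letters commute. So all compatible words represent the same Coxeter element $\delta_T$. They are reduced, and the only braid moves that apply to them are these swaps. By (C1), \emph{each word for $\delta_T$ has a compatible word of $T$ as a subword}.

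Deleting letters from a compatible word leaves a compatible word. Hence $\delta_{T'}\leq\delta_T$ whenever $T'\subset T$. As in \cite{HH25}, see also \cite[Section~5]{PS21}, let
\[
U=\bigcup_{T\text{ spherical}}[e,\delta_T].
\]
This set is finite and downward closed. We give it the multiplication \eqref{eq:product}.

\subsection{The path rule}

\begin{lem}[{cf.\ \cite[Section~3.5]{BJV19}}]\label{lem:subword}
Let $w\in U$ and $T=\supp(w)$. Then $T$ is spherical, $w\leq\delta_T$, and each word for $w$ has a subword representing $\delta_T$.
\end{lem}

\begin{proof}
Start instead from a spherical set $T$ that is minimal subject to $w\leq\delta_T$. We show that each word for $w$ has a subword representing $\delta_T$. This suffices: taking a reduced word gives $T\subset\supp(w)$, and (D1) gives the reverse inclusion.

We work in the finite group $W_T$, by induction on $|x|$, where $x=w^{-1}\delta_T$. There is nothing to prove if $x=e$. Otherwise choose a root $\alpha$ with $r_\alpha\leq x$. By (D2), all roots in the $\langle x\rangle$-orbit of $\alpha$ are orthogonal to the fixed space of $x$. Their sum is fixed by $x$, so it is zero. The orbit therefore contains roots of both signs, and so it contains a positive root $\beta$ with $x\beta$ negative. Let $\gamma=-x\beta$, a positive root. By (D2) again, $r_\beta\leq x$ and $r_\gamma\leq x$. Reflection lengths thus add up in both factorizations
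\[
\delta_T=w\,(xr_\beta)\,r_\beta=w\,r_\gamma\,(r_\gamma x).
\]
In particular $w\leq\delta_Tr_\beta$ and $w<wr_\gamma\leq\delta_T$.

If $\delta_T\beta$ were negative, (C2) would give $\delta_Tr_\beta=\delta_{T\sm\{s\}}$ for some $s\in T$, contradicting the minimality of $T$. So $w\gamma=-\delta_T\beta$ is negative. By (C2), each word for $w$ has a subword representing $wr_\gamma$. Since $w<wr_\gamma\leq\delta_T$, the set $T$ is also minimal for $wr_\gamma$, and the induction hypothesis applies to that subword.
\end{proof}

In particular, for each spherical set $T$,
\begin{equation}\label{eq:restriction}
U\cap W_T=[e,\delta_T].
\end{equation}
From now on we abbreviate $\supp(u)$ to $I_u$.

\begin{pro}[Path rule]\label{pro:path}
Suppose that $u\cdot v$ is defined in $U$. Then $I_u\cup I_v$ is spherical, and each directed path in $I_u\cup I_v$ starts in $I_u$ or ends in $I_v$.
\end{pro}

\begin{proof}
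Since $u,v\leq uv$, (D1) gives $I_{uv}=I_u\cup I_v$, so this set is spherical. Write a reduced word for $u$ followed by a reduced word for $v$. By Lemma~\ref{lem:subword}, the result has a compatible word of $I_u\cup I_v$ as a subword. Hence it has $s_0s_1\cdots s_k$ as a subword, for each directed path $s_0\to\dots\to s_k$ in $I_u\cup I_v$. If $s_0\notin I_u$, this subword lies entirely within the word for $v$, and so $s_k\in I_v$.
\end{proof}

\subsection{The poset $U$ and its group}

\begin{lem}\label{lem:meet}
The poset $U$ is a meet-semilattice. Two elements $u,v\in U$ have a join if and only if $I_u\cup I_v$ is spherical.
\end{lem}

\begin{proof}
Let $T=I_u\cap I_v$. By (D1) and \eqref{eq:restriction}, all common lower bounds of $u,v$ lie in $[e,\delta_T]$. Using Theorem~\ref{thm:bessis}, let $u'$ be the meet of $u$ and $\delta_T$ in $[e,\delta_{I_u}]$, and let $v'$ be the meet of $v$ and $\delta_T$ in $[e,\delta_{I_v}]$. The meet of $u'$ and $v'$ in $[e,\delta_T]$ is then the meet of $u$ and $v$ in $U$.

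If $I_u\cup I_v$ is spherical, then $\delta_{I_u\cup I_v}$ is an upper bound of $u,v$, so they have a join. Conversely, the support of an upper bound is spherical and contains $I_u\cup I_v$.
\end{proof}

\begin{lem}\label{lem:group}
The identity on $S$ extends to an isomorphism $A_\Gamma\to G_U$.
\end{lem}

\begin{proof}
Each edge of $\Gamma$ is a spherical set. So by Theorem~\ref{thm:bessis}, the identity on $S$ extends to a homomorphism $f\colon A_\Gamma\to G_U$. It is onto, because each $G_{[e,\delta_T]}$ is generated by $T$.

For $T$ spherical, the same theorem gives a homomorphism $g_T\colon G_{[e,\delta_T]}\to A_\Gamma$ that is the identity on $T$. If $T'\subset T$, then $g_{T'}$ equals the composite $G_{[e,\delta_{T'}]}\to G_{[e,\delta_T]}\to A_\Gamma$, since the two maps agree on the generating set $T'$. So for $u\in U$, the element $g(u)=g_T(u)$ does not depend on the spherical set $T\supset I_u$. Each relation of $G_U$ takes place in a single interval $[e,\delta_T]$. Hence $g$ extends to a homomorphism $G_U\to A_\Gamma$, and $g\circ f$ is the identity.
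\end{proof}

\section{Combining cyclic type and spherical type Artin groups}\label{sec:combination}

We keep the notation of Section~\ref{sec:artin}, and now assume (H1)--(H4). An \emph{obstruction} is a subset of $S$ that is either a pair of non-adjacent vertices or of cyclic type. By (C3) and (H1), a subset is spherical if and only if it contains no obstruction. By (H3), we may view an obstruction of cyclic type as a directed cycle. An \emph{arc} of this cycle is a directed path in it with no repeated vertex.

\begin{lem}\label{lem:three}
If $a\cdot u$ and $a\cdot v$ are defined and $I_u\cup I_v$ is spherical, then $I_a\cup I_u\cup I_v$ is spherical.
\end{lem}

\begin{proof}
Any two of the three supports have spherical union, so an obstruction $C\subset I_a\cup I_u\cup I_v$ must be of cyclic type. It is contained neither in $I_u\cup I_v$ nor in $I_a$. Choose $t\in C$ outside $I_u\cup I_v$, so that $t\in I_a$. Walk backward along $C$ from $t$ to the first vertex $s\notin I_a$. Say $s\in I_u$. The arc from $s$ to $t$ lies in $I_a\cup I_u$, but it neither starts in $I_a$ nor ends in $I_u$. This contradicts the path rule.
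\end{proof}

\begin{lem}\label{lem:four}
If $a\cdot u$, $a\cdot v$, $b\cdot u$ and $b\cdot v$ are defined, then $I_a\cup I_b$ or $I_u\cup I_v$ is spherical.
\end{lem}

\begin{proof}
Put $X=I_a\cup I_b$ and $Y=I_u\cup I_v$, and suppose that there are obstructions $C\subset X$ and $D\subset Y$. By the first assertion of Proposition~\ref{pro:path}, each vertex of $X$ is equal or adjacent to each vertex of $Y$.

\medskip
\emph{Case 1: $C=\{s,s'\}$ and $D=\{t,t'\}$ are both non-adjacent pairs.} Then $C$ is disjoint from $Y$ and $D$ is disjoint from $X$. So $s,t,s',t'$ is a $4$-cycle without a diagonal. An arrow from $D$ to $C$ would start outside $X$ and end outside $Y$, violating the path rule for one of the four products. Hence each large edge of the $4$-cycle points to $t$ or to $t'$. This contradicts (H4).

\medskip
\emph{Case 2: one of $C,D$ is of cyclic type.} Call that one $Z$, and the other one $Z'$. For $d\in Z'\sm Z$, the set $Z\cup\{d\}$ is complete. By (H1), the large edges of a complete set contain at most one cycle, and no other large edge of the set meets that cycle. So $d\in Z^\perp$. Thus $W_{Z'}=W_{Z'\cap Z}\times W_{Z'\sm Z}$, and the second factor is finite by (H2). The first factor must then be infinite, which forces $Z\subset Z'$. In particular $Z\subset X\cap Y$.

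Among the arcs of $Z$ contained in at least one of $I_a,I_b,I_u,I_v$, choose a longest one, $P$. The four sets are spherical, so $P$ misses a vertex of $Z$, and can be extended at either end to a longer arc.

Suppose that $P\subset I_a$. The vertex $s$ preceding $P$ is not in $I_a$, by maximality. It lies in $Y$, say in $I_u$. Extend $P$ by $s$. Each initial segment of the new arc lies in $I_a\cup I_u$ and starts outside $I_a$, so it ends in $I_u$ by the path rule. The new arc is therefore contained in $I_u$, contradicting maximality.

Suppose that $P\subset I_u$. The vertex $t$ following $P$ is not in $I_u$, and it lies in $X$, say in $I_a$. Extend $P$ by $t$. Each final segment of the new arc ends outside $I_u$, so it starts in $I_a$. The new arc is contained in $I_a$, again a contradiction. The cases $P\subset I_b$ and $P\subset I_v$ differ only in notation.
\end{proof}

\begin{thm}\label{thm:main}
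Under \textup{(H1)--(H4)}, the group $A_\Gamma\times\Z$ has a Garside structure whose Garside element is $(e,1)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:group}, it suffices to check (U1)--(U4). Lemma~\ref{lem:meet} gives (U1), and together with Lemma~\ref{lem:four} it gives (U4).

For (U2), suppose that $a\cdot u$ and $a\cdot v$ are defined and that $u,v$ have a join $w$. The set $T=I_a\cup I_u\cup I_v$ is spherical by Lemmas~\ref{lem:meet} and~\ref{lem:three}. By \eqref{eq:restriction}, both $a\cdot u$ and $a\cdot v$ lie below $\delta_T$. Write $\delta_T=a\cdot c$. Cancellation gives $u,v\leq c$, hence $w\leq c$. So $a\cdot w$ is defined, by associativity.

This proof of (U2) uses only (H1) and (H3), which still hold after all arrows are reversed. Reversal replaces each $\delta_T$ by its inverse, and $w\mapsto w^{-1}$ is a product-reversing bijection between the two sets $U$. So (U2) for the reversed orientation is (U3) for the given one.
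\end{proof}

\end{document}
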